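\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\title[The length spectrum up to logarithmic length]{The length spectrum of a random hyperbolic surface is Poisson up to logarithmic length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{innerrep}{Theorem}
\newenvironment{thmrep}[1]{\renewcommand\theinnerrep{#1}\innerrep}{\endinnerrep}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}_g}
\newcommand{\EE}{\mathbb{E}_g}
\newcommand{\Mod}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\ex}{ex}
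\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{abstract}
We prove that the primitive length spectrum of a Weil--Petersson random surface of genus $g$, observed up to length $\log g-A\log\log g$ for a universal constant $A$, is close in total variation to a Poisson point process. The approximation fails beyond $\log g-\log\log g$. In particular, it holds up to length $c\log g$ if and only if $c<1$. As an application, the expected systole converges at a polynomial rate.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the joint law of the lengths of closed geodesics on a random hyperbolic surface. The surface $X$ is drawn from the moduli space $\Mod_g$ according to the normalized Weil--Petersson volume $\PP_g$. We record its length spectrum below $L$ in the point process
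\[\Xi_{g,L}=\sum_{\gamma:\ \ell_\gamma<L}\delta_{\ell_\gamma},\]
where $\gamma$ runs over the primitive unoriented closed geodesics of $X$. Let $\Pi_L$ be the Poisson point process on $(0,L)$ with intensity
\[\nu(dx)=\nu(x)\,dx,\qquad \nu(x)=\frac{\cosh x-1}{x},\]
and put $\lambda(x)=\int_0^x\nu(t)\,dt$. Mirzakhani and Petri \cite{MP} proved that, for fixed $L$, the process $\Xi_{g,L}$ converges in distribution to $\Pi_L$ as $g\to\infty$. We ask how fast $L$ can grow with $g$ before the two processes can be told apart.

\subsection*{New results}
We compare laws in the total variation distance $\dTV$. This distance accounts for all events, including those that depend on the exact values of all the lengths. In Section \ref{sec_spectrum} we show:

\begin{thmrep}{\ref{thm_main}}
There are universal constants $A,C>0$ such that, for all $g\geq3$ and $1\leq L\leq\log g-A\log\log g$,
\[\dTV(\Xi_{g,L},\Pi_L)\leq C\left(\frac{e^L}{g}\right)^{1/A}.\]
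\end{thmrep}

The right hand side is at most $C/\log g$ throughout this range, at whose upper end we are dealing with $g^{1-o(1)}$ geodesics. Only the constant in front of $\log\log g$ can be improved:

\begin{thmrep}{\ref{thm_sharp}}
If $L-(\log g-\log\log g)\to+\infty$, then $\dTV(\Xi_{g,L},\Pi_L)\to1$.
\end{thmrep}

So, for every constant $c>0$,
\[\lim_{g\to\infty}\dTV(\Xi_{g,c\log g},\Pi_{c\log g})=\begin{cases}0&\text{if }c<1,\\ 1&\text{if }c\geq1.\end{cases}\]

Theorem \ref{thm_main} transfers any limit law for the Poisson process to the length spectrum. For example, let $L=\log g-A\log\log g$.
\begin{itemize}
\item The numbers of lengths in disjoint Borel subsets of $(0,L)$ are jointly within distance $C/\log g$ of independent Poisson variables. The sets, and their number, may depend on $g$.
\item If $J_g\subset(0,L)$ and $\nu(J_g)\to\infty$, then the number of lengths in $J_g$ is asymptotically normal, with mean and variance $\nu(J_g)$.
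\item If $x_g\to\infty$ and $x_g\leq L-1$, then the points $\nu(x_g)(\ell_\gamma-x_g)$ converge to a Poisson process of rate one on $\RR$.
\end{itemize}
We also obtain a rate in the second main result of \cite{MP} (Section \ref{sec_systole}):

\begin{thmrep}{\ref{thm_systole}}
There is a constant $c>0$ such that
\[\EE[\sys]=\int_0^\infty e^{-\lambda(x)}dx+O(g^{-c}).\]
\end{thmrep}

\subsection*{Notes and references}
To our knowledge, earlier Poisson approximations of $\Xi_{g,L}$ all keep $L$ fixed. Rudnick \cite{Rud} and Leung \cite{Leu} obtain a variance asymptotic and a central limit theorem for weighted counts in short intervals, by letting first $g$ and then the length tend to infinity. Wu and Xue \cite{WX} count geodesics whose length grows with $g$, but do not determine the law of the fluctuations. Versions of \cite{MP} for surfaces with many cusps are in \cite{GT,Wan}.

The scale $\log g-\log\log g$ comes from the work of He, Shen, Wu and Xue \cite{HSWX}, who showed that the first non-simple geodesic appears there. Theorem \ref{thm_sharp} is a short consequence of their theorem. Huang \cite{Hua} proved a Poisson limit for the figure-eight geodesics at that scale.

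Stein's method has been applied in combinatorial models. Petri and Th\"ale \cite{PT} reach lengths $o(\log\log g)$ for Brooks--Makover surfaces, and Johnson \cite{Joh} treats cycles of growing length in random regular graphs by means of switchings. We use the generator form of the method, due to Barbour \cite{Bar} and Barbour and Brown \cite{BB}. Our exclusion of subsurfaces with short boundary follows Monk and Thomas \cite{MT} and Nie, Wu and Xue \cite{NWX}.

\subsection*{Idea of the proof}
The method of moments is hard to use here. The mean number of points is almost $g$, and from length about $\frac12\log g$ on one expects the geodesics to intersect. We instead verify Stein's equation by integrating by parts on $\Mod_g$.

Using Wolf's formula for the Hessian of length \cite{Wolf}, we show that a typical geodesic of length $x$ satisfies
\[\|\nabla\ell_\gamma\|^2\approx\tfrac2\pi\,x,\qquad \Delta\ell_\gamma\approx\tfrac2\pi\,x\coth(x/2)\]
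in the Weil--Petersson metric. Since $(x\nu)'=x\coth(x/2)\,\nu$, the divergence theorem applied to multiples of $\nabla\ell_\gamma$ produces the intensity $\nu$.

The difficulty lies in the cross terms $\langle\nabla\ell_\gamma,\nabla\ell_\beta\rangle$. We remove them with vector fields that change one length and fix all the others, obtained by inverting the Gram matrix of the gradients as in Malliavin calculus. The main geometric step is to show that this matrix is well conditioned, even though the geodesics may run parallel to each other over long stretches.

\subsection*{Remark}
We do not determine the best value of $A$. It is natural to expect that $\dTV(\Xi_{g,L},\Pi_L)\to0$ if and only if $Le^L/g\to0$. Our argument loses powers of $\log g$ and does not prove this.

\section{Background}

We write $X=\HH/\Gamma$ and $\Lambda=\log g$, and assume throughout that $g$ is large. The letter $C$ denotes universal constants that may change from line to line. Closed geodesics are primitive and unoriented. We write $d(\gamma,\beta)$ for the distance between two of them in $X$. For simple $\gamma$, we let $s_\gamma$ be the least distance between two distinct lifts of $\gamma$ to $\HH$.

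\subsection{Volumes and integration}
Let $V_{g,n}(x)$ be the Weil--Petersson volume of the moduli space with boundary lengths $x=(x_1,\dots,x_n)$, and put $V_{g,n}=V_{g,n}(0)$ and $V_g=V_{g,0}$. Fix a topological type of ordered $k$-tuples of disjoint simple closed curves. By Mirzakhani's integration formula \cite{Mir1}, the expected number of such tuples with lengths in $dx$ is
\[\frac{c}{V_g}\prod_iV_{g_i,n_i}(x^{(i)})\;x_1\cdots x_k\,dx.\]
The product is over the complementary components and $x^{(i)}$ lists their boundary lengths. We have $0<c\leq1$, and $c=2^{-k}$ if the complement is connected.

Let $W_r$ be the volume $V_{g,n}$ with $n\in\{0,1\}$ and $2g-2+n=r$. We use the following estimates; for (V2) and (V4) see also \cite[Section 2.3]{HSWX}.
\begin{enumerate}[label=(V\arabic*)]
\item \cite{Mir1,Mir2} $V_{g,n}(x)$ is a polynomial in the $x_i^2$ of degree $3g-3+n$, with coefficients in $[0,V_{g,n}]$.
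\item \cite{NWX} The ratio of $V_{g,n}(x)$ to $V_{g,n}\prod_i\frac{\sinh(x_i/2)}{x_i/2}$ is at most $1$, and at least $1-O_n(\sum_i x_i^2/g)$.
\item \cite{MZ} $W_r\asymp(4\pi^2)^r(r-1)!/\sqrt r$, and $V_{g-k,2k}/V_g=1+O_k(1/g)$.
\item \cite{NWX} Given $n_1,\dots,n_j$ and $r\geq2$, we have $\sum\prod_iV_{g_i,n_i}\leq C(C/r)^{j-1}W_r$. The sum is over all genera with $2g_i-2+n_i\geq1$ and $\sum_i(2g_i-2+n_i)=r$.
\end{enumerate}

\subsection{Subsurfaces and spines}\label{sec_spine}
A \emph{subsurface} is a compact connected $S\subset X$ with geodesic boundary. We also allow $S$ to be a simple closed geodesic $\gamma$, with $\ell(\partial S)=2\ell_\gamma$. Put $m(S)=-\chi(S)$. By Gauss--Bonnet, $S\subsetneq S'$ implies $m(S)<m(S')$.

Let $S$ be a subsurface or a point, and attach geodesic segments of total length $t$ to it to form a connected set. Take a regular neighborhood, add the complementary discs and annuli, and straighten the boundary. Unless the set is null-homotopic, this gives a subsurface $S'$ (possibly $X$), which the set is said to \emph{fill}. It contains every closed geodesic that can be homotoped into the set, it contains $S$ if $S$ is a subsurface, and
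\[\ell(\partial S')\leq\ell(\partial S)+2t.\]
If we subdivide the segments at their intersection points and add the pieces one at a time, then $m$ increases by at most one at each step.

Suppose $m=m(S)\geq1$. The \emph{spine} $\Sigma$ of $S$ is the cut locus of $\partial S$ (see \cite{BE,Do}). It is a graph with all valences at least three, and so has at most $3m$ edges. A \emph{rib} is a shortest segment from a point of $\Sigma$ to $\partial S$. The ribs issuing from an edge $a$ sweep out a strip, which meets $\partial S$ in two segments of the same length $w(a)$. Give $a$ the length $w(a)$. Then collapsing the ribs is a $1$-Lipschitz homotopy equivalence $S\to\Sigma$. Each closed geodesic $\gamma\subset S$ therefore determines a reduced closed walk in $\Sigma$ of length at most $\ell_\gamma$.

\subsection{Derivatives of length functions}
A tangent vector to Teichm\"uller space at $X$ is a harmonic Beltrami differential $\mu$. We view it as a function on $T^1X$ that is multiplied by $e^{-2i\varphi}$ under rotation by $\varphi$, so that $|\mu|$ is a function on $X$. The corresponding variation of the hyperbolic metric has pointwise size $O(|\mu|)$. We write $\mu f$ for the derivative of a function $f$ in the direction $\mu$.

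The Weil--Petersson metric is $\langle\mu,\mu'\rangle=\re\int_X\mu\overline{\mu'}$. Its Riemannian volume is a constant multiple of $\PP$. The symbols $\nabla$, $\dv$, $\Hess$ and $\Delta=\dv\nabla$ refer to this metric.

For a complex orthonormal basis $(\mu_i)$, the Bergman kernel is the Poincar\'e series \cite{Kra}
\[\cB(v,v')=\sum_i\mu_i(v)\overline{\mu_i(v')}=\sum_{U\in\Gamma}b(v,Uv'),\qquad |b(v,v')|=\frac{3}{4\pi\cosh^4(d/2)}.\]
Here $d$ is the distance between the base points, and $b(v,v')>0$ when $v,v'$ are tangent to a common geodesic. By \cite{Wolf},
\begin{align}
\mu\ell_\gamma&=\int_0^{\ell_\gamma}\re\mu(\dot\gamma(s))\,ds,\label{eq_first}\\
\Hess\ell_\gamma(\mu,\mu')&=\int_\gamma-2(\Delta_X-2)^{-1}\re(\mu\overline{\mu'})\notag\\
&\qquad+\int_0^{\ell_\gamma}\!\!\int_\RR\frac{e^{-|t|}}2\im\mu(\dot\gamma(s))\im\mu'(\dot\gamma(s+t))\,dt\,ds.\label{eq_hess}
\end{align}
We have unfolded Wolf's periodic kernel in the last term. The first term of \eqref{eq_hess} equals
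\begin{equation}\label{eq_kappa}
\int_X\re(\mu\overline{\mu'})\sum_{\tilde\gamma}\kappa(d(z,\tilde\gamma)),\qquad\kappa(r)=\frac2\pi\int_0^1\frac{t^2\,dt}{t^2+\sinh^2r}\leq Ce^{-2r},
\end{equation}
where $\tilde\gamma$ runs over the lifts of $\gamma$. Indeed, $\kappa$ is the decaying solution of $\kappa''+\tanh(r)\kappa'=2\kappa$ with $\kappa'(0^+)=-1$.

By \eqref{eq_first} and the reproducing property,
\begin{equation}\label{eq_theta}
\nabla\ell_\gamma=\sum_{\tilde\gamma}\Theta_{\tilde\gamma},\qquad\Theta_{\tilde\gamma}(v)=\int_\RR b(v,\dot{\tilde\gamma}(t))\,dt.
\end{equation}
The smooth function $\Theta_{\tilde\gamma}$ is $O(e^{-2r})$ at distance $r$ from $\tilde\gamma$. On vectors tangent to $\tilde\gamma$ it equals $\frac3{4\pi}\int_\RR\cosh^{-4}(t/2)\,dt=\frac2\pi$.

Following Wolpert \cite{Wolp}, put $P_\gamma(z)=\sum_{\tilde\gamma}e^{-2d(z,\tilde\gamma)}$. Then $|\nabla\ell_\gamma|\leq CP_\gamma$. The reproducing property also gives $\int_\gamma|\mu'|\leq C\int_XP_\gamma|\mu'|$, whence $|\Hess\ell_\gamma(\mu,\mu')|\leq C\|\mu\|_\infty\int_XP_\gamma|\mu'|$. Setting
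\[G_{\gamma\beta}=\langle\nabla\ell_\gamma,\nabla\ell_\beta\rangle,\qquad I_{\gamma\beta}=\int_XP_\gamma P_\beta,\]
we obtain
\begin{equation}\label{eq_basic}
|\mu\ell_\gamma|\leq\|\mu\|_\infty\ell_\gamma,\qquad|G_{\gamma\beta}|\leq CI_{\gamma\beta},\qquad|\mu G_{\gamma\beta}|\leq C\|\mu\|_\infty I_{\gamma\beta}.
\end{equation}

\subsection{Stein's method}\label{sec_stein}
For a function $f$ of a point configuration $\xi$, write $D_xf(\xi)=f(\xi+\delta_x)-f(\xi)$. A \emph{test function} is a function
\[h(\xi)=h_0\left(\textstyle\int f_1\,d\xi,\dots,\int f_k\,d\xi\right),\]
where $f_i\in C_c^\infty(0,L)$ and $h_0:\RR^k\to[0,1]$ is smooth with bounded derivatives. The integrals $\int f\,d\xi$ generate the $\sigma$-algebra on configurations in $(0,L)$. Hence the total variation distance is the supremum of the differences of expectations of test functions.

\begin{lem}\label{lem_stein}
Let $1\leq L\leq\Lambda$ and let $h$ be a test function. There is a function $F(x,\xi)$, smooth in $x$ and in the points of $\xi$, such that
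\begin{equation}\label{eq_stein}
h(\xi)-\mathbb{E}h(\Pi_L)=\sum_{x\in\xi}F(x,\xi-\delta_x)-\int F(x,\xi)\,\nu(dx).
\end{equation}
It vanishes for $x$ outside a compact subset of $(0,L)$, and depends only on the points of $\xi$ in that subset. For every $\xi$,
\[|F|\leq1,\qquad\|F(\cdot,\xi)\|_{L^2(\nu)}\leq2,\qquad\iint|D_yF(x,\xi)|^2\,\nu(dx)\nu(dy)\leq C\Lambda^2.\]
\end{lem}

\begin{proof}
Let $\xi_t$ be obtained by deleting each point of $\xi$ independently with probability $t$. Let $\eta_t$ be an independent Poisson process of intensity $t\nu$ on $(0,L)$. Put
\[F(x,\xi)=\int_0^1\mathbb{E}\,D_xh(\xi_t+\eta_t)\,dt.\]
With $t=1-e^{-s}$, the configuration $\xi_t+\eta_t$ has the law at time $s$ of the immigration--death process started at $\xi$. Integrating its backward equation over $s$ gives \eqref{eq_stein}, as in \cite{Bar,BB}. The smoothness, the support properties and $|F|\leq1$ are clear.

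The Fock space identity \cite{LP} says that $\mathbb{E}f(\eta_t)^2=\sum_n\frac{t^n}{n!}\|\mathbb{E}D^nf(\eta_t)\|^2_{L^2(\nu^n)}$. Applied conditionally on $\xi_t$, it gives
\[\|\mathbb{E}Dh(\xi_t+\eta_t)\|_{L^2(\nu)}\leq t^{-1/2},\qquad\|\mathbb{E}D^2h(\xi_t+\eta_t)\|_{L^2(\nu^2)}\leq\sqrt2/t.\]
The second norm is also at most $2\lambda(L)\leq2g$. Since $D_yF=\int_0^1(1-t)\,\mathbb{E}D_yD_xh\,dt$, both bounds follow by integrating over $t$.
\end{proof}

\section{Estimates on Weil--Petersson volumes}

The first two lemmas are variants of estimates in \cite{MP} and \cite{NWX}.

\begin{lem}\label{lem_tuples}
Let $k\in\{1,2\}$. On $(0,\Lambda]^k$, the expected number of ordered $k$-tuples of disjoint simple closed geodesics with lengths in $dx$ is $(1+O(\Lambda^2/g))\prod_i\nu(dx_i)$.
\end{lem}

\begin{proof}
The type with connected complement gives the stated density, by (V2) and (V3). By (V2) and (V4), all other types together give $O(1/g)\prod_i\nu(dx_i)$.
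\end{proof}

\begin{lem}\label{lem_subsurfaces}
Let $1\leq m\leq\Lambda^3$ and $t\leq\Lambda^4$. The expected number of subsurfaces with $m(S)=m$ and $\ell(\partial S)\leq2t$ is at most $(\Lambda^C/g)^me^t$.
\end{lem}

\begin{proof}
Say $S$ has genus $g'$ and $n\leq m+2$ boundary curves. There are at most $\Lambda^{Cm}$ choices for $(g',n)$ and for the partition of these curves among the complementary components. We have $V_{g',n}\leq(Cm)^m$ by (V3) and (V4). So (V1) gives $V_{g',n}(x)\leq\Lambda^{Cm}$ when $\sum x_i\leq2t$. The integral of $\prod x_i$ over this region is also at most $\Lambda^{Cm}$. By (V2)--(V4), the volume of the complement, summed over the genera of its components, is at most $Ce^tW_{2g-2-m}\leq e^t(C/g)^mV_g$. The integration formula finishes the proof.
\end{proof}

We also need one variance bound.

\begin{lem}\label{lem_variance}
Let $4\leq T\leq\Lambda$. Suppose $\psi$ is supported in $[T-3,T-2]$, with $0\leq\psi\leq C\Lambda e^{-T}$ and $\int\psi\,d\nu=1$. Let $N$ be the sum of $\psi(\ell_\gamma)$ over the simple $\gamma$ with $s_\gamma\geq1$. Then
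\[\EE[(N-1)^2]\leq\Lambda^Ce^{-T}.\]
\end{lem}

\begin{proof}
Suppose $\gamma$ is simple, $\ell_\gamma\leq T-2$ and $s_\gamma<1$. Then $\gamma$ and a simple arc of length $s_\gamma$ fill a subsurface $S$ with $m(S)=1$ and $\ell(\partial S)\leq2T$. If $\gamma\subset\partial S$, we apply Lemma \ref{lem_subsurfaces}. Otherwise $S$ is a one-holed torus, and we apply the integration formula to $(\gamma,\partial S)$. In both cases the expected number of such $\gamma$ is at most $\Lambda^Ce^T/g$. With Lemma \ref{lem_tuples}, this gives $\EE[N]=1+O(\Lambda^C/g)$.

In $\EE[N^2]$, the diagonal contributes at most $C\Lambda e^{-T}$, and disjoint pairs contribute at most $1+C\Lambda^2/g$. Now let $\gamma,\beta$ be an intersecting pair. As $s_\gamma\geq1$, the intersection points are at least $1$ apart along $\beta$. So the pair fills a subsurface $S$ with $1\leq m=m(S)\leq\Lambda$ and $\ell(\partial S)\leq2T$.

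We count the possibilities for $\gamma$ inside a given $S$. The distance to $\partial S$ is $1$-Lipschitz and is the arclength along each rib. So two points of $\gamma$ on the same rib that are less than $1$ apart along $\gamma$ are also less than $1$ apart along the rib. This would contradict $s_\gamma\geq1$. Hence $\gamma$ meets each rib at most $\Lambda$ times.

Cut $S$ into hexagons by $3m$ disjoint arcs, each homotopic to a union of two ribs. A simple closed curve is determined by its intersection numbers with these arcs. So there are at most $(2\Lambda+1)^{3m}$ choices for $\gamma$, and likewise for $\beta$. By Lemma \ref{lem_subsurfaces}, intersecting pairs contribute at most
\[(C\Lambda e^{-T})^2\sum_{1\leq m\leq\Lambda}(2\Lambda+1)^{6m}(\Lambda^C/g)^me^{2T}\leq\Lambda^C/g.\]
Since $1/g\leq e^{-T}$, the lemma follows.
\end{proof}

\section{Short geodesics on a typical surface}\label{sec_typical}

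Let $B$ be a sufficiently large universal constant, and let $K$ be a parameter with
\begin{equation}\label{eq_K}
\Lambda\leq K\leq g^{1/(100B)}.
\end{equation}
The constants $C$ will depend neither on $B$ nor on $K$. Set
\[R=B\log K\leq\Lambda/100,\qquad T=\Lambda-4R,\qquad\rho=5\log K.\]
A closed geodesic is \emph{short} if its length is at most $T$. Let $\tau(X)$ be the minimum of $\ell(\partial S)/(2m(S))$ over subsurfaces with $1\leq m(S)\leq\Lambda^3$. For $j=1,2,3$ define the compact sets
\[\cG_j=\{X\in\Mod_g:\ \sys(X)\geq j/K,\ \ \tau(X)\geq\Lambda-2R+j\}.\]
Lemmas \ref{lem_tuples} and \ref{lem_subsurfaces} give
\begin{equation}\label{eq_good}
\PP[X\notin\cG_3]\leq CK^{-2}+\sum_{m\geq1}(e^3\Lambda^CK^{-2B})^m\leq CK^{-2}.
\end{equation}

\begin{lem}\label{lem_good}
Let $X\in\cG_1$.
\begin{enumerate}[label=(\roman*)]
\item Let $S$, $t$ and $S'$ be as in Section \ref{sec_spine}, with $m(S)\leq\Lambda^3$ and $t_0=\frac12\ell(\partial S)+t\leq\Lambda^3$. Then $m(S')\leq t_0/(\Lambda-2R)$. In particular, a connected graph of length less than $\Lambda-2R$ carries a cyclic subgroup of $\Gamma$.
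\item Every short geodesic $\gamma$ is simple, and $s_\gamma\geq2R$.
\item For $z,z'\in\HH$, the number of $U\in\Gamma$ with $d(z,Uz')\leq r$ is at most $CK(1+r)$ if $r\leq\Lambda/10$, and at most $CKe^r$ for every $r\geq0$.
\item If $m(S)\leq\Lambda$, then every point of $S$ is within distance $\rho$ of $\partial S$.
\end{enumerate}
\end{lem}

\begin{proof}
If (i) failed, some intermediate subsurface in the filling would have $m=\lfloor t_0/(\Lambda-2R)\rfloor+1$ and boundary length at most $2t_0$. This contradicts the bound on $\tau$. Item (ii) follows from (i), applied to $\gamma$ and to its union with an arc of length $s_\gamma$.

For (iii), let $r\leq\Lambda/10$. By (i), the elements that move $z'$ by at most $2r$ pairwise generate cyclic groups. So they all lie in one cyclic group, whose generator has translation length at least $1/K$. This gives the first bound. The second follows by covering with unit balls.

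By (iii), a ball of radius $\rho$ in $X$ has area at least $e^\rho/(CK\rho)>2\pi\Lambda$. It cannot lie inside $S$, which proves (iv).
\end{proof}

Join two short geodesics when $d(\gamma,\beta)\leq R$, and call the resulting connected classes \emph{clusters}. The next proposition is the source of the independence of the gradients.

\begin{prp}\label{prp_cluster}
Let $X\in\cG_1$ and let $\cC$ be a cluster with at least two members. Then $|\cC|\leq6\Lambda$. Moreover, there are finitely many vectors $v_a\in T^1\HH$ and subsets $\cC_a\subset\cC$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Each $\gamma\in\cC_a$ has one lift with a tangent vector within distance $Ce^{-R/100}$ of $v_a$. All other lifts of members of $\cC$ are at distance at least $R/100$ from the base point of $v_a$.
\item For all $c\in\RR^{\cC}$,
\[\max_\gamma|c_\gamma|\leq C\Lambda\max_a\Big|\sum_{\gamma\in\cC_a}c_\gamma\Big|.\]
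\end{enumerate}
\end{prp}

\begin{proof}
\emph{Step 1: a subsurface containing $\cC$.} Define the excess of a subsurface by
\[\ex(S)=\tfrac12\ell(\partial S)-(T+R)\,m(S).\]
The bound on $\tau$ gives $\ex(S)\geq R\,m(S)$ whenever $m(S)\leq\Lambda^3$. Call $S$ \emph{admissible} if it contains a member of $\cC$, $m(S)\leq\Lambda$ and $\ex(S)\leq T$. Every member of $\cC$ is admissible.

Suppose an admissible $S$ does not contain all of $\cC$. Then some $\beta\in\cC$ not contained in $S$ lies within distance $R$ of $S$. Let $S'$ be filled by $S$, $\beta$ and a shortest segment between them. We have $m(S)<m(S')\leq\Lambda^3$, by Lemma \ref{lem_good}(i), and so $\ex(S')\leq\ex(S)\leq T$. Hence $m(S')\leq T/R\leq\Lambda$, and $S'$ is admissible. Thus every admissible subsurface can be enlarged to an admissible one containing $\cC$, without increasing the excess.

From now on, $S$ is an admissible subsurface containing $\cC$ for which $m=m(S)\geq1$ is minimal. We claim that
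\begin{equation}\label{eq_excess}
\ex(S'')\geq Rm\quad\text{whenever $S''$ contains a member of $\cC$ and }m(S'')\leq\Lambda.
\end{equation}
If $S''$ is admissible, this follows by enlarging it. Otherwise $\ex(S'')>T\geq\ex(S)\geq Rm$.

Distinct lifts of $S$ are at distance at least $2R$. Indeed, a geodesic arc of length $t<2R$ outside $S$, with endpoints on $\partial S$, would fill with $S$ a subsurface of complexity $m+1$ and excess at most $t-R<R$.

\emph{Step 2: subgraphs of the spine.} Let $\Sigma$ be the spine of $S$. Let $H\subset\Sigma$ be a connected union of walks of members of $\cC$, with total length $w(H)$ and first Betti number $\rk H$.

The boundary of a ribbon neighborhood of $H$ is homotopic to a union of segments of $\partial S$, of total length $2w(H)$, and of at most $12m$ ribs. Ribs have length at most $\rho$. So $H$ gives a subsurface $S''$ with $m(S'')=\rk H-1$ and $\frac12\ell(\partial S'')\leq w(H)+6m\rho$. Since $6\rho\leq R/2$, \eqref{eq_excess} yields
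\begin{equation}\label{eq_density}
w(H)\geq(\rk H-1)\,T+Rm/2.
\end{equation}

\emph{Step 3: the incidence structure.} The walk of a member of $\cC$ has length at most $T$. By \eqref{eq_density} its support has rank one, so the walk is an embedded cycle. We identify the members of $\cC$ with these distinct cycles, viewed as edge sets and as vectors in $H_1(\Sigma;\mathbb{Z}/2)$.

Call an edge \emph{long} if $w(a)\geq R/10$. The other edges have total length less than $Rm/2$. So every member contains a long edge, by \eqref{eq_density}. A \emph{theta} is a triple of members with sum zero. The union of a theta is connected and has length at most $3T/2$. We need three facts.

\smallskip
(1) \emph{Each $\gamma\in\cC$ has a long edge lying in no other member, or belongs to a theta.} Suppose the long edges of $\gamma$ are covered by other members, and take a minimal such cover $\gamma_1,\dots,\gamma_k$. Each $\gamma_j$ contains an edge $a_j$ of $\gamma$ that lies in no other $\gamma_i$. So the $\gamma_j$ are linearly independent.

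The graph $H=\gamma\cup\gamma_1\cup\dots\cup\gamma_k$ has $w(H)<kT+Rm/2$. Hence $\rk H=k$ by \eqref{eq_density}, and $\gamma$ is in the span of the $\gamma_j$. Looking at the edges $a_j$, we get $\gamma=\gamma_1+\dots+\gamma_k$. Every edge of $H$ is now covered at least twice, so $w(H)\leq(k+1)T/2$. By \eqref{eq_density} again, $k\leq2$. As $k=1$ is impossible, $\gamma$ belongs to a theta.

\smallskip
(2) \emph{Distinct thetas have no edge in common.} Otherwise their union $H$ is connected. If they share no member, then $\rk H\geq4$ and $w(H)\leq3T$. If they share a member, then $\rk H\geq3$, and the other four members cover every edge of $H$ at least twice, so $w(H)\leq2T$. Both cases contradict \eqref{eq_density}.

\smallskip
(3) \emph{Any two members of a theta share a long edge, which is not in the third.} The edge set of $H=\gamma_1\cup\gamma_2$ is the disjoint union of $\gamma_3$ and $\gamma_1\cap\gamma_2$. Since $\rk H\geq2$, we get $w(\gamma_1\cap\gamma_2)\geq Rm/2$.

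\smallskip
As $\Sigma$ has at most $3m$ edges, these facts give $|\cC|\leq6m\leq6\Lambda$. For a long edge $a$, let $\cC_a$ consist of the members containing $a$, and let $\varepsilon=\max_a|\sum_{\cC_a}c_\gamma|$. By (1), $|c_\gamma|\leq\varepsilon$ if $\gamma$ belongs to no theta. By (2) and (3), any two members of a theta then satisfy $|c_\gamma+c_\beta|\leq(1+6\Lambda)\varepsilon$. Solving for the three coefficients of the theta proves (b).

\emph{Step 4: the geometry at a long edge.} Lift the strip of a long edge $a$ to a lift $\tilde S$ of $S$. It lies between two boundary lines $\alpha,\alpha'$ of $\tilde S$. Parametrize $\alpha$ so that the strip meets it in $|t|\leq w(a)/2$, and put $v_a=\dot\alpha(0)$.

The function $\sinh d(\alpha(t),\alpha')$ is a non-negative combination of $e^t$ and $e^{-t}$, and is at most $e^{2\rho}$ at $t=\pm w(a)/2$. So for $|t|\leq R/40$ it is at most $2e^{2\rho-R/40}\leq e^{-R/100}$.

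A complete geodesic in $\tilde S$ crosses neither $\alpha$ nor $\alpha'$. If it comes within distance $R/100$ of $\alpha(0)$, it must therefore run through this narrow channel. In that case, suitably oriented, it passes within $Ce^{-R/100}$ of $v_a$, and its walk contains the lifted edge. Conversely, a geodesic whose walk contains the lifted edge runs through the channel. Each member of $\cC_a$ has exactly one such lift, and the other members have none. Lifts outside $\tilde S$ are at distance at least $2R$, by Step 1. This proves (a).
\end{proof}

The short geodesics that meet a unit ball belong to one cluster. By Lemma \ref{lem_good}(ii), each has at most one lift meeting a given unit ball of $\HH$. So on $\cG_1$ every such ball meets at most $6\Lambda$ lifts of short geodesics. Consequently, for all $z\in\HH$ and $r\geq0$,
\begin{equation}\label{eq_tail}
\sum_{\gamma\text{ short}}\ \sum_{\tilde\gamma:\ d(z,\tilde\gamma)\geq r}e^{-2d(z,\tilde\gamma)}\leq C\Lambda e^{-r}.
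\end{equation}

We end this section with some first moments. Put $\omega_{\gamma\beta}=e^{-\min(d(\gamma,\beta),\Lambda)}$.

\begin{lem}\label{lem_counts}
For $x,y\leq T$,
\[\EE\Big[\one_{\cG_1}\sum_{\ell_\gamma\leq x}e^{-s_\gamma}\Big]\leq K^C\frac{e^x}g,\qquad\EE\Big[\one_{\cG_1}\sum_{\ell_\gamma\leq x}e^{-s_\gamma/2}\Big]\leq K^C\frac{e^x}{\sqrt g},\]
\[\EE\Big[\one_{\cG_1}\sum_{\gamma\neq\beta,\ \ell_\gamma\leq x,\ \ell_\beta\leq y}\omega_{\gamma\beta}\Big]\leq K^C\frac{e^{x+y}}g.\]
\end{lem}

\begin{proof}
Let $t\leq\Lambda$. A pair with $d(\gamma,\beta)\leq t$, together with a shortest connecting segment, fills a subsurface $S$ with $\ell(\partial S)\leq2(x+y+t)$. By Lemma \ref{lem_good}(i), $1\leq m(S)\leq3$. By Lemma \ref{lem_good}(iv), $S$ is covered by $K^C$ unit balls, so it contains at most $K^C$ short geodesics. Lemma \ref{lem_subsurfaces} now bounds the expected number of these pairs by $K^Ce^{x+y+t}/g$.

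In the same way, the expected number of $\gamma$ with $\ell_\gamma\leq x$ and $s_\gamma\leq t$ is at most $K^Ce^{x+t}/g$. Sum over $t$ in unit steps, and use Lemma \ref{lem_tuples} for the terms with $s_\gamma>\Lambda$ or $d(\gamma,\beta)>\Lambda$.
\end{proof}

\section{Gradients of length functions}

In this section $X\in\cG_1$, and all indices run over short geodesics.

We start with the overlaps $I_{\gamma\beta}$. If $d(\gamma,\beta)\geq r$, then a point at distance $t$ from $\tilde\gamma$ is at distance at least $r-t$ from every lift of $\beta$. Unfolding $P_\gamma$ and using \eqref{eq_tail}, we get
\begin{equation}\label{eq_rows}
\sum_{\beta:\ d(\gamma,\beta)\geq r}I_{\gamma\beta}\leq C\Lambda\ell_\gamma\int_0^\infty e^{-t}\min(1,e^{t-r})\,dt\leq C\Lambda^2(1+r)e^{-r}.
\end{equation}
In particular, $\sum_\beta I_{\gamma\beta}\leq K^C$ and $I_{\gamma\beta}\leq K^C\omega_{\gamma\beta}$.

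The first estimate below also follows from Riera's formula \cite{Rie}.

\begin{prp}\label{prp_diagonal}
For a short geodesic $\gamma$ of length $x$,
\[G_{\gamma\gamma}=\frac2\pi\,x+O(K^Ce^{-s_\gamma}),\qquad\Delta\ell_\gamma=\frac2\pi\,x\coth\frac x2+O(K^Ce^{-s_\gamma/2}).\]
\end{prp}

\begin{proof}
Fix a lift $\tilde\gamma$, and let $U_0$ generate its stabilizer. We have $G_{\gamma\gamma}=\int_\gamma\re\nabla\ell_\gamma$. In \eqref{eq_theta}, the lift $\tilde\gamma$ contributes $\frac2\pi x$ to this integral, and \eqref{eq_tail} bounds the other lifts.

Next, sum \eqref{eq_hess} over the real orthonormal basis $\{\mu_i,i\mu_i\}$ and unfold \eqref{eq_kappa}. This gives
\begin{align*}
\Delta\ell_\gamma=\sum_{U\in\Gamma}\re\bigg(&2\int_{\HH/\langle U_0\rangle}\kappa(d(z,\tilde\gamma))\,b(v,Uv)\\
&+\int_0^x\!\!\int_\RR\frac{e^{-|t|}}2\,b\big(\dot{\tilde\gamma}(s),U\dot{\tilde\gamma}(s+t)\big)\,dt\,ds\bigg),
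\end{align*}
where $v$ is any unit vector at $z$.

If $U\notin\langle U_0\rangle$ and $d(z,\tilde\gamma)=r$, then $d(z,Uz)\geq s_\gamma-2r$. By Lemma \ref{lem_good}(iii), these $U$ together contribute at most
\[CKx\Big(\int_0^\infty e^{-r}\min(1,e^{2r-s_\gamma})\,dr+e^{-s_\gamma}\Big)\leq K^Ce^{-s_\gamma/2}.\]

Now let $U=U_0^n$. Put $p=e^{|n|x}$, $c=\cosh(nx/2)$ and $\sigma=\sinh(|n|x/2)$. Let $u$ be the hyperbolic sine of the signed distance to $\tilde\gamma$, so that the area element is $du\,ds$. Then $b(v,Uv)=\frac3{4\pi}(c\pm iu\sigma)^{-4}$. Insert the formula for $\kappa$ and integrate over $u$ by residues. The first integral becomes
\[\frac{3x}\pi\int_0^1\frac{t\,dt}{(c+t\sigma)^4}=\frac{x\,(3c+\sigma)}{2\pi c^2(c+\sigma)^3}=\frac{2x}\pi\cdot\frac{2p+1}{p(p+1)^2}.\]
The second is
\[\frac{3x}{8\pi}\int_\RR\frac{e^{-|t|}\,dt}{\cosh^4((t+nx)/2)}=\frac{2x}\pi\cdot\frac p{(p+1)^2}.\]
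Their sum is $\frac{2x}\pi e^{-|n|x}$, and $\sum_{n\in\mathbb{Z}}e^{-|n|x}=\coth(x/2)$.
\end{proof}

We can now construct vector fields that change a single length.

\begin{prp}\label{prp_dual}
To the closed curves $\beta$ one can associate smooth vector fields $Y_\beta$, defined near the preimage of $\cG_1$ in Teichm\"uller space and equivariant under the mapping class group, such that on $\cG_1$
\[\|Y_\beta\|_\infty\leq K^C,\qquad|\dv Y_\beta|\leq K^C,\qquad Y_\beta\ell_\gamma=\delta_{\beta\gamma}\quad\text{if }\ell_\gamma\leq T-1.\]
\end{prp}

\begin{proof}
We first show that, for every cluster $\cC$,
\begin{equation}\label{eq_gram}
(G_{\gamma\beta})_{\gamma,\beta\in\cC}\geq K^{-C}\,\mathrm{Id}.
\end{equation}
For a single geodesic this follows from Proposition \ref{prp_diagonal}, since $\ell_\gamma\geq1/K$ and $s_\gamma\geq2R$.

Otherwise, let $\mu=\sum_{\cC}c_\gamma\nabla\ell_\gamma$. By \eqref{eq_theta}, Proposition \ref{prp_cluster}(a) and \eqref{eq_tail},
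\[\Big|\mu(v_a)-\frac2\pi\sum_{\gamma\in\cC_a}c_\gamma\Big|\leq C\Lambda e^{-R/100}\max_\gamma|c_\gamma|.\]
As $B$ is large, Proposition \ref{prp_cluster}(b) gives $\|\mu\|_\infty\geq\max|c_\gamma|/(C\Lambda)$. On the other hand,
\[\|\mu\|_\infty^2\leq\sup_v\cB(v,v)\,\langle\mu,\mu\rangle\leq CK\langle\mu,\mu\rangle\]
by Lemma \ref{lem_good}(iii). This proves \eqref{eq_gram}.

Let $\phi:\RR\to[0,1]$ be smooth, with $|\phi'|\leq C$, equal to $1$ below $T-1$ and to $0$ above $T-\frac12$. Put $\phi_\gamma=\phi(\ell_\gamma)$ and
\[M_{\gamma\beta}=\phi_\gamma\phi_\beta G_{\gamma\beta}+(1-\phi_\gamma^2)\,\delta_{\gamma\beta}.\]
Including longer geodesics among the indices would only add an identity block.

By \eqref{eq_gram}, the block of $M$ belonging to a cluster is at least $K^{-C}\,\mathrm{Id}$. It has size at most $6\Lambda$, so its inverse has absolute row sums at most $K^C$. By \eqref{eq_rows}, the entries outside these blocks have absolute row sums at most $K^{C-B}$. As $B$ is large, a Neumann series shows that $M$ is invertible and that $M^{-1}$ has absolute row sums at most $K^C$. Define
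\[Y_\beta=\sum_\gamma(M^{-1})_{\beta\gamma}\,\phi_\gamma\nabla\ell_\gamma.\]
These fields are smooth and equivariant, and $\|Y_\beta\|_\infty\leq K^C$ by \eqref{eq_tail}. If $\phi_\alpha=1$, then $\phi_\gamma G_{\gamma\alpha}=M_{\gamma\alpha}$ for all $\gamma$, so $Y_\beta\ell_\alpha=\delta_{\beta\alpha}$.

Differentiating the inverse matrix gives
\[\dv Y_\beta=\sum_\gamma(M^{-1})_{\beta\gamma}\Big(\dv(\phi_\gamma\nabla\ell_\gamma)-\sum_\alpha Y_\alpha M_{\gamma\alpha}\Big).\]
The first term in the brackets is at most $K^C$ in absolute value, by Proposition \ref{prp_diagonal}. By \eqref{eq_basic}, $|Y_\alpha M_{\gamma\alpha}|\leq K^C(I_{\gamma\alpha}+\delta_{\gamma\alpha})$. So the second is bounded by $K^C$ too, by \eqref{eq_rows}.
\end{proof}

\section{The length spectrum}\label{sec_spectrum}

We will prove the following:

\begin{thm}\label{thm_main}
There are universal constants $A,C>0$ such that, for all $g\geq3$ and $1\leq L\leq\log g-A\log\log g$,
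\[\dTV(\Xi_{g,L},\Pi_L)\leq C\left(\frac{e^L}{g}\right)^{1/A}.\]
\end{thm}

Keep the parameters of Section \ref{sec_typical}, and suppose $1\leq L\leq T-3$. Fix a test function $h$, and let $F$ be given by Lemma \ref{lem_stein}. Fix a smooth $\psi$ as in Lemma \ref{lem_variance}.

We first rewrite Stein's equation as a differential equation. Put $\overline F(\xi)=\int F(x,\xi)\,\nu(dx)$ and
\[\Psi(x,\xi)=F(x,\xi)-\psi(x)\overline F(\xi),\qquad\Phi(x,\xi)=\frac1{\cosh x-1}\int_0^x\Psi(t,\xi)\,\nu(dt).\]
Since $\int\Psi\,d\nu=0$, the function $\Phi$ vanishes for $x\geq T-2$. It satisfies
\begin{equation}\label{eq_ode}
x\,\partial_x\Phi+x\coth(x/2)\,\Phi=\Psi.
\end{equation}
Set
\[q(x)=e^{-x+\min(x,L)/2},\qquad Q(y,\xi)=\|D_yF(\cdot,\xi)\|_{L^2(\nu)}.\]
By Lemma \ref{lem_stein}, $|\overline F|\leq2e^{L/2}$ and $\|Q(\cdot,\xi)\|_{L^2(\nu)}\leq C\Lambda$. For $1/K\leq x\leq T$ we have
\begin{equation}\label{eq_phi}
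|\Phi|\leq Cq(x),\qquad|D_y\Phi|\leq CKq(x)\,Q(y,\xi),\qquad|\partial_x\Phi|\leq K^Ce^{-\max(x-L,0)}.
\end{equation}
Indeed, the integral defining $\Phi$ is at most $\lambda(\min(x,L))^{1/2}\|F(\cdot,\xi)\|_{L^2(\nu)}$ in absolute value, and likewise with $D_yF$ in place of $F$. This gives the first two bounds, where for $x\leq1$ we use $|F|\leq1$ in the first. The third then follows from \eqref{eq_ode}.

Write $\Xi=\Xi_{g,L}$. Let $\Xi^\gamma$ and $\Xi^{\gamma\beta}$ be the configurations from which the indicated geodesics are omitted. For $\gamma\neq\beta$ put
\[\Phi_\gamma=\Phi(\ell_\gamma,\Xi^\gamma),\qquad\Phi_{\gamma\beta}=\Phi_\gamma-\Phi(\ell_\gamma,\Xi^{\gamma\beta})=D_{\ell_\beta}\Phi(\ell_\gamma,\Xi^{\gamma\beta}).\]
These are smooth functions of the lengths below $T-2$, and $\Phi_{\gamma\beta}=0$ unless $\ell_\beta<L$.

We begin with the estimate for the cross terms.

\begin{prp}\label{prp_cross}
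We have
\[\EE\Big[\one_{\cG_2}\sum_{\gamma\neq\beta}|\Phi_{\gamma\beta}|\,I_{\gamma\beta}\Big]\leq K^C\,\frac{e^L}g.\]
\end{prp}

\begin{proof}
Consider the space of triples $(X,\gamma,\beta)$ with $\gamma\neq\beta$, with the measure $\EE\sum_{\gamma\neq\beta}$. Let $\Omega$ be the subset where $X\in\cG_2$, $\ell_\gamma\leq T-2$ and $\ell_\beta<L$. By \eqref{eq_rows} and \eqref{eq_phi}, it suffices to bound
\[J=\int_\Omega q(\ell_\gamma)\,\omega_{\gamma\beta}\,Q(\ell_\beta,\Xi^{\gamma\beta}).\]

Flow the triples of $\Omega$ along $Y_\beta$ for a time $t\in[0,\delta]$, where $\delta=K^{-C}$ with $C$ large. As long as the flow stays in $\cG_1$, Proposition \ref{prp_dual} shows that the hyperbolic metric changes by a bi-Lipschitz factor of at most $1+\Lambda^{-2}$. So the flow never leaves $\cG_1$. It is injective, and it has the following further properties.
\begin{itemize}
\item Its Jacobian lies between $1/2$ and $2$.
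\item It adds $t$ to $\ell_\beta$. It fixes $\ell_\gamma$ and $\Xi^{\gamma\beta}$, because the other lengths below $T-1$ are constant and larger ones cannot drop to $L$.
\item It changes $\omega_{\gamma\beta}$ by a bounded factor, by the stability of quasi-geodesics in $\HH$.
\end{itemize}
Changing variables and averaging over $t$, we get
\[J\leq C\,\EE\Big[\one_{\cG_1}\sum_{\gamma\neq\beta,\ \ell_\gamma\leq T,\ \ell_\beta\leq L+1}q(\ell_\gamma)\,\omega_{\gamma\beta}\cdot\frac1\delta\int_{\ell_\beta-\delta}^{\ell_\beta}Q(y,\Xi^{\gamma\beta})\,dy\Big].\]
We may assume $\delta\leq1/(2K)$, and we have $\nu(y)\geq K^{-C}e^y$ for $1/(2K)\leq y\leq\Lambda$. By Cauchy--Schwarz, the inner average is at most $K^Ce^{-\ell_\beta/2}$, whatever the configuration. Split both lengths into unit intervals and apply Lemma \ref{lem_counts}. This gives
\[J\leq\frac{K^C}g\sum_{1\leq j\leq T+1}q(j)e^j\sum_{1\leq k\leq L+2}e^{k/2}\leq K^C\,\frac{e^L}g.\qedhere\]
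\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
We may assume that $g$ is large. On a neighborhood of $\cG_2$ define the vector field $Z=Z_1-Z_2$, where
\[Z_1=\sum_\gamma\Phi_\gamma\nabla\ell_\gamma,\qquad Z_2=\sum_{\gamma\neq\beta}\Phi_{\gamma\beta}\,G_{\gamma\beta}\,Y_\beta.\]
Let $\partial_\beta$ denote the partial derivative in the variable $\ell_\beta$. Then
\[\dv Z_1=\sum_\gamma\big(\Phi_\gamma\Delta\ell_\gamma+G_{\gamma\gamma}\partial_\gamma\Phi_\gamma\big)+\sum_{\gamma\neq\beta}G_{\gamma\beta}\,\partial_\beta\Phi_\gamma.\]
By Proposition \ref{prp_dual}, $Y_\beta\Phi_{\gamma\beta}=\partial_\beta\Phi_{\gamma\beta}=\partial_\beta\Phi_\gamma$. So the last sum cancels in $\dv Z$, and
\begin{equation}\label{eq_div}
\dv Z=\sum_\gamma\big(\Phi_\gamma\Delta\ell_\gamma+G_{\gamma\gamma}\partial_\gamma\Phi_\gamma\big)-\sum_{\gamma\neq\beta}\Phi_{\gamma\beta}\dv(G_{\gamma\beta}Y_\beta).
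\end{equation}

We have $|\dv(G_{\gamma\beta}Y_\beta)|\leq K^CI_{\gamma\beta}$, by \eqref{eq_basic} and Proposition \ref{prp_dual}. So the second sum in \eqref{eq_div} has $L^1(\cG_2)$ norm at most $K^Ce^L/g$, by Proposition \ref{prp_cross}.

By Proposition \ref{prp_diagonal}, \eqref{eq_ode} and \eqref{eq_phi}, the first sum equals $\frac2\pi\sum_\gamma\Psi(\ell_\gamma,\Xi^\gamma)$, up to an error of at most
\[K^C\sum_{\gamma\text{ short}}\Big(q(\ell_\gamma)\,e^{-s_\gamma/2}+e^{-\max(\ell_\gamma-L,0)}\,e^{-s_\gamma}\Big).\]
By Lemma \ref{lem_counts}, this error has $L^1(\cG_2)$ norm at most $K^C\big((e^L/g)^{1/2}+e^L/g\big)$.

On $\cG_2$, the sum $\sum_\gamma\psi(\ell_\gamma)$ is the variable $N$ of Lemma \ref{lem_variance}, by Lemma \ref{lem_good}(ii). So \eqref{eq_stein} gives
\[\sum_\gamma\Psi(\ell_\gamma,\Xi^\gamma)=h(\Xi)-\mathbb{E}h(\Pi_L)+\overline F(\Xi)(1-N).\]
The last term has $L^1$ norm at most $\Lambda^Ce^{(L-T)/2}\leq K^{C+2B}(e^L/g)^{1/2}$. Altogether,
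\begin{equation}\label{eq_L1}
\EE\Big[\one_{\cG_2}\Big|\frac\pi2\dv Z-\big(h(\Xi)-\mathbb{E}h(\Pi_L)\big)\Big|\Big]\leq K^{C+2B}\Big(\frac{e^L}g\Big)^{1/2}.
\end{equation}

It remains to cut off and integrate. Let $\theta_0(t)=\min(1,\max(0,t))$ and
\[\theta=\theta_0(K\sys-2)\;\theta_0(\tau-\Lambda+2R-2).\]
This Lipschitz function is supported in $\cG_2$ and equals $1$ on $\cG_3$. By \eqref{eq_basic}, almost everywhere,
\[|\mu\theta|\leq C\Lambda\|\mu\|_\infty\one_{\cG_2\setminus\cG_3}.\]
The divergence theorem, applied on a finite manifold cover of $\Mod_g$, gives $\EE[\theta\dv Z]=-\EE[Z\theta]$.

We claim that $\|Z_1\|_\infty\leq C$ on $\cG_2$. We have $|Z_1|\leq C\sum_\gamma e^{-\ell_\gamma/2}P_\gamma$, summed over short $\gamma$. Those with $\ell_\gamma\geq\Lambda/4$ contribute at most $C\Lambda g^{-1/8}$, by \eqref{eq_tail}. By Lemma \ref{lem_good}(i), a unit ball in $\HH$ meets at most one lift of the remaining ones, so these contribute at most $C$. This proves the claim.

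We also have $\|Z_2\|_\infty\leq K^C\sum_{\gamma\neq\beta}|\Phi_{\gamma\beta}|I_{\gamma\beta}$. Hence, by \eqref{eq_good} and Proposition \ref{prp_cross},
\[\EE|Z\theta|\leq C\Lambda K^{-2}+K^Ce^L/g.\]
Combine this with \eqref{eq_L1} and $\EE[1-\theta]\leq CK^{-2}$, and take the supremum over $h$. We obtain a universal constant $A\geq100B$ such that
\[\dTV(\Xi_{g,L},\Pi_L)\leq\frac CK+K^{A/2-1}\Big(\frac{e^L}g\Big)^{1/2}\]
whenever \eqref{eq_K} holds and $1\leq L\leq T-3$.

Finally, let $1\leq L\leq\log g-A\log\log g$ and choose $K=(g/e^L)^{1/A}$. Then \eqref{eq_K} holds, and $L=\Lambda-A\log K\leq T-3$. The bound above becomes $(C+1)/K$.
\end{proof}

Beyond this range, the lengths start to satisfy algebraic relations.

\begin{thm}\label{thm_sharp}
If $L-(\log g-\log\log g)\to+\infty$, then $\dTV(\Xi_{g,L},\Pi_L)\to1$.
\end{thm}

\begin{proof}
By \cite[Theorem 1.1]{HSWX}, with probability tending to one, the shortest non-simple closed geodesic has length $\ell<L$. It is a figure-eight, and it fills a pair of pants whose boundary lengths $x,y,z$ satisfy
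\[\cosh\frac\ell2=\cosh\frac z2+2\cosh\frac x2\cosh\frac y2;\]
see \cite[Section 4.2]{Bus}. In particular $x,y,z<\ell$. So $\Xi_{g,L}$ has a point that is this fixed function of three smaller, not necessarily distinct, points. As $\nu$ has no atoms, the same event has probability zero for $\Pi_L$.
\end{proof}

\section{The systole}\label{sec_systole}

\begin{thm}\label{thm_systole}
There is a constant $c>0$ such that
\[\EE[\sys]=\int_0^\infty e^{-\lambda(x)}dx+O(g^{-c}).\]
\end{thm}

\begin{proof}
Apply Theorem \ref{thm_main} with $L=\frac12\log g$. For $x\leq L$ it gives
\[\big|\PP[\sys\geq x]-e^{-\lambda(x)}\big|\leq Cg^{-1/(2A)}.\]
The same bound holds for $x>L$, since both terms decrease in $x$ and $e^{-\lambda(L)}\leq1/g$. The systole is always at most $2\log(4g-2)$ \cite[Lemma 5.2.1]{Bus}, and the integral of $e^{-\lambda(x)}$ beyond this value is $O(1/g)$. Integrating over $x$ proves the theorem for any $c<1/(2A)$.
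\end{proof}

\end{document}
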